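# A short proof of the characterizations of quotients of M-convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandenburg, Loho and Smith gave ten characterizations of quotients of M-convex sets. We prove their theorem from the exchange axiom, mainly by comparing lexicographically largest points. The proof needs no structure theory of generalized polymatroids or flag matroids, and no closure theorem for induction. The tenth condition, as published, does not imply the other nine. We give a counterexample, add the missing clause, and determine what the published condition characterizes.

**MSC Classes.** 05B35, 52B40, 90C27.

**Keywords.** M-convex sets; matroid quotients; greedy algorithm; flag matroids.

## 1. Introduction

*Matroid quotients*, due to Crapo [Cra67] and Higgs [Hig68], describe how dependence changes under a linear map. They extend to *strong maps* of submodular functions [Fuj05], and hence to the *M-convex sets* of discrete convex analysis [Mur03]. Brandenburg, Loho and Smith [BLS26, Theorem 1.2] brought together ten descriptions of this relation. Their proof draws on generalized polymatroids, linking systems and Coxeter matroids.

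### Overview of main results

We give a direct proof of that theorem. Its main tool is the observation that *no exchange is possible between the lexicographically largest points of two sets*, since one of the two points would increase. We prove the first nine equivalences exactly as published. The tenth needs a correction, which we explain first.

### 1.1. An instructive example: a sum does not determine its summands

The tenth condition of [BLS26] for $Q$ to be a quotient of $P$ is the following (see Definition 4.4).

> (10°) For some $\phi$ and $\ell$, the set $P+Q$ is flag M-convex of type $((\operatorname{rk}Q+\ell,\operatorname{rk}P+\ell),\phi)$.

Consider the one-point M-convex sets
$$P=\{(2,0)\},\quad Q=\{(0,1)\},\qquad P'=\{(1,1)\},\quad Q'=\{(1,0)\}.$$
Both pairs have ranks $2$ and $1$ and sum $\{(2,1)\}$. Both satisfy (10°) with $\phi=\mathrm{id}$ and $\ell=0$. The second pair is a quotient. The first is not, as $(2,0)\not\ge(0,1)$. Thus no condition involving only the sum and the ranks can characterize quotients.

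The argument in [BLS26, §4.3] uses more than (10°): the flag matroid polytope projecting onto $P+Q$ is a sum of lifts of $P$ and $Q$. We make this part of the condition. We also allow the two ranks in a type to be equal, since otherwise the quotient $Q=P$ would be excluded.

### 1.2. Main Theorem on quotients of M-convex sets

Each term is defined in the section where it is used.

**Theorem 1.1.** *For finite M-convex sets $P,Q\subseteq\mathbb Z^E$ with submodular functions $p,q$, conditions (1)–(10) are equivalent.*

1. *(compliant functions) $q(Y)-q(X)\le p(Y)-p(X)$ whenever $X\subseteq Y\subseteq E$. That is, $p-q$ is nondecreasing.*
2. *(containment of bases) $x_\sigma\ge y_\sigma$ for every ordering $\sigma$ of $E$, where $x_\sigma\in P$ and $y_\sigma\in Q$ are the associated vertices.*
3. *(submodular polyhedron containment) $S(q/X)\subseteq S(p/X)$ for every $X\subseteq E$.*
4. *(top and bottom) Some M$^\natural$-convex set $R$ has $R^\uparrow=P$ and $R^\downarrow=Q$. Any such set equals $G(p,q^\#)\cap\mathbb Z^E$.*
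5. *(deletion-contraction) Some M-convex set $\Gamma\subseteq\mathbb Z^{E\sqcup X}$ has $\Gamma\setminus X=P$ and $\Gamma/X=Q$. One can then take $|X|=1$.*
6. *(exchange property) If $x\in P$, $y\in Q$ and $y_i>x_i$, then some $j$ with $y_j<x_j$ satisfies $x+e_i-e_j\in P$ and $y-e_i+e_j\in Q$.*
7. *(induction) $P=\pi_E(\Gamma)^\uparrow$ and $Q=\operatorname{ind}_\Gamma(W)$ for some M-convex sets $\Gamma\subseteq\mathbb Z^E\times\mathbb Z^F$ and $W\subseteq\mathbb Z^F$.*
8. *($\mathcal R$-ordered linking sets) Some linking sets $\Gamma\preceq_{\mathcal R}\Delta$ in $\mathbb Z^E\times\mathbb Z^E$ have left sets with top layers $P$ and $Q$, respectively.*
9. *(matroid quotient lift) Whenever $M,N$ are compatible matroid lifts of $P,Q$, the matroid $N$ is a quotient of $M$.*
10. *(compressed quotient, corrected) Condition (10°) holds with witness $\operatorname{conv}(M+N)$, for some matroid lifts $M,N$ of $P,Q$ along a common map $\pi_\phi+v$.*

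When these hold, $Q$ is a *quotient* of $P$, written $P\twoheadrightarrow Q$.

### 1.3. Relation to earlier work

The only earlier treatment of the whole list that we know is [BLS26]. The two proofs compare as follows.

| Step | In [BLS26] | Here |
|---|---|---|
| (6) implies a quotient | iterated exchanges recorded in a multiset, then an induction | a single exchange (Proposition 2.4) |
| (4), with uniqueness | results on generalized polymatroids from [FH22, FK09, Fra11, Fuj05, MS18] | a direct check and Lemma 2.3 (Propositions 2.7, 2.8) |
| (5), (7), (8) imply a quotient | three separate arguments | Lemma 3.1 |
| (9) | closure of M$^\natural$-convexity under induction, aggregation and intersection with boxes | lifting a single exchange (Lemma 4.2) |
| (10) | the flag matroid polytope theorem [BGW03] | counting entries equal to 2 |

Our only input is Theorem 2.2, which collects textbook facts that [BLS26] also uses. It does not mention quotients, and we prove it in the appendix.

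Several ideas are borrowed.

- The equivalence of (1) and (2) is from [IMS97], and nested greedy bases underlie the approach to flag matroids in [BGW03].
- The one-element extension in Proposition 2.7 is Fujishige's [Fuj05, Theorem 3.58].
- Following optimal points through the layers, as in Proposition 2.8, is in the spirit of [MS99].
- Lemma 3.1 is the argument for (7)⇒(6) in [BLS26, §3.2]. We add that it works for an arbitrary set $W$, and so covers (5) and (8). The witnesses in Proposition 3.3 are essentially theirs as well.
- Linking sets come from [Kun78, Sch78], and matroid lifts from [Hel74].

### 1.4. Roadmap

Section 2 proves (1)⇔(2)⇔(3), (1)⇒(4)⇒(2), (1)⇒(5) and (6)⇒(2). Section 3 shows that (1) implies (7) and (8), and that each of (5), (7), (8) implies (6). Section 4 proves (6)⇒(9)⇒(10)⇒(1).

## 2. M-convex sets

### 2.1. Basics for M-convex sets

Let $E$ be a finite nonempty set. We write $e_i$ for the unit vectors, $x(A)=\sum_{i\in A}x_i$ and $A+i=A\cup\{i\}$.

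**Definition 2.1.** A pair $(P,Q)$ of subsets of $\mathbb Z^E$ has the *exchange property* if it satisfies (6). A nonempty set $P$ is *M-convex* if $(P,P)$ has the exchange property.

Exchanges lead from any point of an M-convex set $P$ to any other. So $x(E)$ takes a constant value $\operatorname{rk}P$ on $P$. The auxiliary sets in (4), (5), (7) and (8) may be infinite, although those we construct are finite. All other M-convex sets are finite.

A function $p\colon2^E\to\mathbb Z$ with $p(\emptyset)=0$ is *submodular* if $p(A)+p(B)\ge p(A\cap B)+p(A\cup B)$ for all $A,B$. Put
$$S(p)=\{x\in\mathbb R^E: x(A)\le p(A)\text{ for all }A\},\qquad B(p)=\{x\in S(p):x(E)=p(E)\}.$$
The polytopes $B(p)$ are the *integral generalized permutohedra*. The *contraction* $p/X$ is the submodular function $A\mapsto p(A\cup X)-p(X)$ on $E\setminus X$.

An ordering $\sigma$ of $E$ gives a lexicographic order $\preceq$ on $\mathbb Z^E$, which is total and invariant under translation. Let $x_\sigma$ and $y_\sigma$ be the largest points of $P$ and $Q$ in this order. By part (b) below, these are the vertices so labelled in [BLS26].

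**Theorem 2.2** ([Edm70], [Mur03, Chapter 4]).

(a) *Setting $p(A)=\max_{x\in P}x(A)$ gives a bijection from finite M-convex sets to submodular functions. Moreover, $\operatorname{conv}P=B(p)$ and $P=B(p)\cap\mathbb Z^E$.*

(b) *$x_\sigma(A)=p(A)$ for each initial segment $A$ of $\sigma$. The points $x_\sigma$ are the vertices of $B(p)$, and $x_\sigma$ is the unique maximizer of any linear function whose coefficients strictly decrease along $\sigma$.*

(c) *The sum $P+Q$ of finite M-convex sets is M-convex, with function $p+q$ and vertices $x_\sigma+y_\sigma$.*

### 2.2. Quotients via vertices

**Lemma 2.3.** *If $x_\sigma+d\in P$ and $y_\sigma-d\in Q$, then $d=0$.*

*Proof.* Maximality gives $d\preceq0$ and $-d\preceq0$. ∎

**Proposition 2.4** ((6)⇒(2)). *If $(P,Q)$ has the exchange property, then $x_\sigma\ge y_\sigma$ for all $\sigma$.*

*Proof.* If $(y_\sigma)_i>(x_\sigma)_i$, an exchange contradicts Lemma 2.3 with $d=e_i-e_j$. ∎

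**Proposition 2.5** ((1)⇔(2)⇔(3)). *The first three conditions are equivalent.*

*Proof.* Let $A$ be the set of elements preceding $i$ in $\sigma$. By Theorem 2.2(b),
$$(x_\sigma-y_\sigma)_i=(p-q)(A+i)-(p-q)(A).$$
Every pair $(A,i)$ with $i\notin A$ occurs for some $\sigma$, so (1)⇔(2).

Condition (1) says that $q/X\le p/X$ for all $X$. By Theorem 2.2(a), a submodular function $f$ satisfies $f(A)=\max_{x\in S(f)}x(A)$. Hence $q/X\le p/X$ if and only if $S(q/X)\subseteq S(p/X)$. ∎

### 2.3. M$^\natural$-convex sets and minors

A *layer* of $R\subseteq\mathbb Z^E$ is a nonempty set of the form $\{z\in R:z(E)=k\}$. The *top* and *bottom layers* $R^\uparrow$ and $R^\downarrow$ are those with the largest and smallest $k$. Let $\pi_E$ denote coordinate projection to $\mathbb Z^E$. The *deletion* and *contraction* of $\Gamma\subseteq\mathbb Z^{E\sqcup X}$ are
$$\Gamma\setminus X=\pi_E(\Gamma)^\uparrow,\qquad\Gamma/X=\pi_E(\Gamma)^\downarrow.$$

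**Definition 2.6** ([MS18], as used in [BLS26]). A set $R$ is *M$^\natural$-convex* if its layers are M-convex and

> (N) for all $x,y\in R$ with $x(E)>y(E)$, some $i$ with $x_i>y_i$ satisfies $x-e_i\in R$ and $y+e_i\in R$.

Finally, put $q^\#(A)=q(E)-q(E\setminus A)$, which equals $\min_{y\in Q}y(A)$, and
$$G(p,q^\#)=\{z\in\mathbb R^E:q^\#(A)\le z(A)\le p(A)\text{ for all }A\}.$$

**Proposition 2.7** ((1)⇒(4), (5)). *Assume (1), and let $R=G(p,q^\#)\cap\mathbb Z^E$. Then $R^\uparrow=P$ and $R^\downarrow=Q$, the set*
$$\widehat R=\{(z,-z(E)):z\in R\}\subseteq\mathbb Z^{E\sqcup\{\omega\}}$$
*is M-convex, and $R$ is M$^\natural$-convex.*

*Proof.* By (1) we have $q\le p$ and $q^\#\le p^\#$, so $P\cup Q\subseteq R$. Every $z\in R$ satisfies $q(E)\le z(E)\le p(E)$. Equality on the right gives $z\in P$. Equality on the left gives $z(A)\le q(E)-q^\#(E\setminus A)=q(A)$ for all $A$, so $z\in Q$.

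For $A\subseteq E$, define $r(A)=p(A)$ and $r(A+\omega)=q(A)-q(E)$. The only submodular inequalities for $r$ not inherited from $p$ or $q$ are those for pairs $A$ and $B+\omega$ with $A,B\subseteq E$. They hold because
$$p(A)-p(A\cap B)\ \ge\ q(A)-q(A\cap B)\ \ge\ q(A\cup B)-q(B).$$
A point $(z,t)$ lies in $B(r)$ exactly when $t=-z(E)$ and, for all $A\subseteq E$, both $z(A)\le p(A)$ and $z(E\setminus A)\ge q(E)-q(A)$. So $\widehat R$ is the set of lattice points of $B(r)$, and it is M-convex.

An exchange in $\widehat R$ at the coordinate $\omega$ gives (N). An exchange between points with the same $\omega$-coordinate does not involve $\omega$, so the layers of $R$ are M-convex. ∎

**Proposition 2.8** ((4)⇒(2), and uniqueness). *If $R$ is M$^\natural$-convex with $R^\uparrow=P$ and $R^\downarrow=Q$, then (2) holds and $R=G(p,q^\#)\cap\mathbb Z^E$.*

*Proof.* By (N), any point of $R$ can be raised to $P$ and lowered to $Q$ by unit steps inside $R$. Thus $R$ is finite, and its layers $Q=R_0,\dots,R_h=P$ have consecutive ranks. Fix $\sigma$, and let $z_k$ be the largest point of $R_k$.

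Applying (N) to $z_k,z_{k-1}$ gives an $i$ with $z_{k-1}+e_i\in R_k$ and $z_k-e_i\in R_{k-1}$. Lemma 2.3 for these two layers, with $d=z_{k-1}+e_i-z_k$, shows that $u_k:=z_k-z_{k-1}$ is the unit vector $e_i$. Hence
$$x_\sigma-y_\sigma=u_1+\dots+u_h\ge0,$$
which is (2).

Applying (N) to $z_{k+1},z_{k-1}$ gives a $j$ with $z_{k+1}-e_j\preceq z_k$ and $z_{k-1}+e_j\preceq z_k$. That is, $u_{k+1}\preceq e_j\preceq u_k$. So $u_1,\dots,u_h$ is the list of unit vectors with sum $x_\sigma-y_\sigma$, sorted in decreasing order. Therefore $P$ and $Q$ determine the vertices of every layer, and by Theorem 2.2 they determine $R$. As (2) implies (1), $R$ must be the set of Proposition 2.7. ∎

## 3. Induction

### 3.1. Linking sets

A *linking set* is a possibly infinite M-convex set $\Gamma\subseteq\mathbb Z^E\times\mathbb Z^F$. Its *left set* $\pi_E(\Gamma)$ is its projection to the first factor. The *induction* of $W\subseteq\mathbb Z^F$ and the *product* of linking sets are
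$$\operatorname{ind}_\Gamma(W)=\{y:(y,-w)\in\Gamma\text{ for some }w\in W\},$$
$$\Gamma*\Sigma=\{(y,z):(y,-w)\in\Gamma\text{ and }(w,z)\in\Sigma\text{ for some }w\}.$$
For linking sets in $\mathbb Z^E\times\mathbb Z^E$, Green's right preorder $\Gamma\preceq_{\mathcal R}\Delta$ means that $\Delta=\Gamma*\Sigma$ for some linking set $\Sigma\subseteq\mathbb Z^E\times\mathbb Z^E$.

### 3.2. Quotients via induction

**Lemma 3.1.** *Let $\Gamma$ be a linking set with $\pi_E(\Gamma)^\uparrow=P$. Let $W\subseteq\mathbb Z^F$ be any set, and let $Q$ be any layer of $\operatorname{ind}_\Gamma(W)$. Then $(P,Q)$ has the exchange property.*

*Proof.* Let $x\in P$, $y\in Q$ and $y_i>x_i$. Choose points $(x,u)$ and $(y,-w)$ of $\Gamma$ with $w\in W$. Exchanging them at $i$ yields an index $j\in E\sqcup F$. If $j\in F$, then $x+e_i\in\pi_E(\Gamma)$ lies above the top layer, which is impossible. So $j\in E$ and $y_j<x_j$. The exchange leaves $u$, $w$, $x(E)$ and $y(E)$ unchanged. Hence $x+e_i-e_j\in P$ and $y-e_i+e_j\in Q$. ∎

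**Corollary 3.2** ((5), (7), (8)⇒(6)). *Each of (5), (7) and (8) implies the exchange property.*

*Proof.* For (5), take $W=\mathbb Z^X$. For (7), take the given $W$. For (8), write $\Delta=\Gamma*\Sigma$ and let $W$ be the left set of $\Sigma$, so that $\operatorname{ind}_\Gamma(W)$ is the left set of $\Delta$. ∎

**Proposition 3.3** ((1)⇒(7), (8)). *If (1) holds, then (7) and (8) hold with finite sets.*

*Proof.* Take $\Gamma=\widehat R$ from Proposition 2.7 and $w=q(E)e_\omega$. Then $\pi_E(\Gamma)^\uparrow=P$ and $\operatorname{ind}_\Gamma(\{w\})=Q$, which is (7). For (8), identify $\mathbb Z^{\{\omega\}}$ with a coordinate axis in the second copy of $\mathbb Z^E$. Then $\Delta=\Gamma*\{(w,0)\}=Q\times\{0\}$ is a linking set with left set $Q$. ∎

Conditions (1)–(8) are now equivalent.

## 4. Lifts of M-convex sets

### 4.1. Compatible lifts

We identify a matroid on $V$ with its bases, an M-convex subset of $\{0,1\}^V$. A matroid $N$ is a *quotient* of $M$ if $(M,N)$ has the exchange property. By (1)⇔(6), this agrees with the definition by rank functions.

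A surjection $\phi\colon V\to E$ defines a linear map $\pi_\phi$ by $e_a\mapsto e_{\phi(a)}$. For $v\in\mathbb Z^E$, let $\psi=\pi_\phi+v$.

**Definition 4.1.** A *matroid lift* of $P$ along $\psi$ is a matroid $M$ with $\psi(M)=P$. Lifts $M,N$ of $P,Q$ along $\psi$ are *compatible* if, for some box $K\subseteq\mathbb Z^V$ (a product of integer intervals),
$$M=K\cap\psi^{-1}(P),\qquad N=K\cap\psi^{-1}(Q).\tag{L}$$

These are the box lifts of [BLS26, §4.1], with the induction written out.

**Lemma 4.2.** *If $(P,Q)$ has the exchange property, then so does the pair $(M,N)$ defined by (L).*

*Proof.* Let $x\in M$, $y\in N$ and $y_a>x_a$, and put $i=\phi(a)$. For any $b$ with $y_b<x_b$, the points $x+e_a-e_b$ and $y-e_a+e_b$ lie coordinatewise between $x$ and $y$, hence in $K$.

If some such $b$ has $\phi(b)=i$, these points have images $\psi(x)\in P$ and $\psi(y)\in Q$, and we are done. Otherwise $\psi(y)_i>\psi(x)_i$, and the exchange property of $(P,Q)$ provides an index $j$. As $\psi(y)_j<\psi(x)_j$, some $b\in\phi^{-1}(j)$ has $y_b<x_b$. For this $b$, the images are $\psi(x)+e_i-e_j\in P$ and $\psi(y)-e_i+e_j\in Q$. ∎

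**Corollary 4.3** ((6)⇒(9)). *If (6) holds, then all compatible matroid lifts form matroid quotients.* ∎

### 4.2. Flag M-convex polytopes

Let $1\le\alpha\le\beta\le|V|$. An *$(\alpha,\beta)$-vector* in $\mathbb Z^V$ has $\alpha$ entries equal to $2$, $\beta-\alpha$ entries equal to $1$, and all others zero. By Theorem 2.2(c), these are the vertices of the sum of the hypersimplices of ranks $\alpha$ and $\beta$.

**Definition 4.4.** A *flag M-convex set of type $((\alpha,\beta),\phi)$* is a set $(\pi_\phi(S)+t)\cap\mathbb Z^E$, where $t\in\mathbb Z^E$ and $S\subseteq\mathbb R^V$ is a generalized permutohedron whose vertices are $(\alpha,\beta)$-vectors. We call $S$ a *witness*.

For $\alpha<\beta$, this is the definition in [BLS26, §4.3].

**Proposition 4.5** ((9)⇒(10)). *Compatible matroid lifts of $P,Q$ always exist. If they all form quotients, then (10) holds, and in particular so does (10°).*

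*Proof.* Choose $v$ and $k$ with $P\cup Q\subseteq v+\{1,\dots,k\}^E$. Let $V=E\times\{1,\dots,k\}$, let $\phi$ be the first projection, and define $M,N$ by (L) with $K=\{0,1\}^V$. Then $\psi(M)=P$ and $\psi(N)=Q$. Lemma 4.2, applied to $(P,P)$ and $(Q,Q)$, shows that $M$ and $N$ are matroids. Their ranks $\beta=\operatorname{rk}P+\ell$ and $\alpha=\operatorname{rk}Q+\ell$, where $\ell=-v(E)$, are positive.

By (9) and Proposition 2.4, their vertices satisfy $x_\tau\ge y_\tau$ for every ordering $\tau$ of $V$. So the vertices $x_\tau+y_\tau$ of the generalized permutohedron $S=\operatorname{conv}(M+N)$ are $(\alpha,\beta)$-vectors. Finally, $\pi_\phi(S)+2v=\operatorname{conv}(P+Q)$, whose set of lattice points is $P+Q$ by Theorem 2.2. ∎

**Proposition 4.6** ((10)⇒(1)). *If (10) holds, then $p-q$ is nondecreasing.*

*Proof.* Let the type be $((\alpha,\beta),\phi)$, and let $m,n$ be the submodular functions of $M,N$. The ranks of $M$ and $N$ have sum $\alpha+\beta$ and difference $\operatorname{rk}P-\operatorname{rk}Q=\beta-\alpha$. So $\operatorname{rk}N=\alpha$.

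Each vertex $x_\tau+y_\tau$ of the witness has $\alpha$ entries equal to $2$, while $y_\tau$ has only $\alpha$ nonzero entries. Hence $x_\tau\ge y_\tau$, and $m-n$ is nondecreasing by Proposition 2.5. As $p(A)=m(\phi^{-1}A)+v(A)$ and $q(A)=n(\phi^{-1}A)+v(A)$, so is $p-q$. ∎

This completes the proof of Theorem 1.1.

### 4.3. The published tenth condition

The next statement is not needed for Theorem 1.1. It shows that the clause added in (10) only ties the summands of the witness to $P$ and $Q$. Its first part is one direction of [BGW03, Theorem 1.11.1].

**Proposition 4.7.** *Every witness is $\operatorname{conv}(M+N)$ for a matroid quotient $M\twoheadrightarrow N$. Condition (10°) holds if and only if $P+Q$ is an integral translate of $P'+Q'$ for some quotient $P'\twoheadrightarrow Q'$ with $\operatorname{rk}P'-\operatorname{rk}Q'=\operatorname{rk}P-\operatorname{rk}Q$.*

*Proof.* Let $S=B(s)$ be a witness with vertices $z_\tau$, and let $A$ be an initial segment of $\tau$. By Theorem 2.2(b), reordering $V\setminus A$ fixes the entries of $z_\tau$ on $A$. Reordering $A$ fixes the entries outside $A$. It therefore only permutes those on $A$, because all vertices have the same multiset of entries. So the number $m(A)$ of nonzero entries on $A$ and the number $n(A)$ of twos on $A$ depend only on $A$.

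With $\delta=s(A+i)-s(A)\in\{0,1,2\}$ for $i\notin A$, we have
$$m(A+i)-m(A)=\lceil\delta/2\rceil,\qquad n(A+i)-n(A)=\lfloor\delta/2\rfloor.$$
Since $\delta$ is nonincreasing in $A$, the functions $m,n$ are matroid rank functions. Also $m+n=s$, and $m-n$ is nondecreasing. This proves the first claim.

Now suppose $P+Q=(\pi_\phi(S)+t)\cap\mathbb Z^E$. The functions $p'(A)=m(\phi^{-1}A)$ and $q'(A)=n(\phi^{-1}A)$ define a quotient $P'\twoheadrightarrow Q'$ with rank difference $\beta-\alpha$. Maximizing $z(A)$ over $P+Q$ gives $p+q=p'+q'+t$, so $P+Q=P'+Q'+t$ by Theorem 2.2. For the converse, apply Theorem 1.1 to $P',Q'$, translate, and adjust $\ell$. ∎

## Appendix. Proof of Theorem 2.2

These arguments are classical; see [Edm70, Fuj05, Mur03].

**Vertices.** Let $P$ be finite and M-convex, and let $A$ be an initial segment of $\sigma$. Let $y$ be the largest point of $P$ with $y(A)=p(A)$. If $y\ne x_\sigma$, then $(x_\sigma)_i>y_i$ at the first index $i$ where they differ. An exchange gives $y'=y+e_i-e_j\in P$ with $j$ after $i$. Then $y'\succ y$ and $y'(A)\ge y(A)$, a contradiction. So $x_\sigma(A)=p(A)$.

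For arbitrary $A,B$, choose $\sigma$ with $A\cap B$ and $A\cup B$ initial. Then
$$p(A\cap B)+p(A\cup B)=x_\sigma(A)+x_\sigma(B)\le p(A)+p(B).$$
A linear function whose coefficients weakly decrease along $\sigma$ is a multiple of $z(E)$ plus a nonnegative combination of the $z(A)$ over nonempty proper initial segments $A$. So $x_\sigma$ maximizes it on $B(p)$, uniquely if the decrease is strict. This proves (b) and $\operatorname{conv}P=B(p)$.

**Lattice points.** A lattice point $z\in\operatorname{conv}P$ is the average of a finite list of points of $P$. Among such lists of a fixed length, minimize the sum of squared norms. If some member differs from $z$, then two members $x,y$ satisfy $y_i\ge x_i+2$ for some $i$. Exchanging them preserves the average and lowers the sum by $2(y_i-x_i-1)+2(x_j-y_j-1)>0$. Hence $z\in P$.

**From functions to sets.** Let $p$ be submodular. Given $\sigma$, let $A_i$ be the set of elements preceding $i$, and put $x_i=p(A_i+i)-p(A_i)$. Summing
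$$x_i\le p((A_i\cap X)+i)-p(A_i\cap X)$$
over $i\in X$ gives $x(X)\le p(X)$, with equality for initial segments. So $p(A)$ is the maximum of $x(A)$ over $B(p)\cap\mathbb Z^E$. It remains to check the exchange property for this set.

For $x\in B(p)$, call $A$ *$x$-tight* if $x(A)=p(A)$. The tight sets include $\emptyset$ and $E$, and by submodularity they are closed under union and intersection. Let $C_x(i)$ be the smallest one containing $i$, and $D_x(i)$ the largest one avoiding $i$.

Take lattice points $x,y\in B(p)$ with $y_i>x_i$, and put $C=C_x(i)$ and $D=D_y(i)$. Then
$$x(C)+y(D)\ge p(C\cap D)+p(C\cup D)\ge x(C\cap D)+y(C\cup D),$$
so $x(C\setminus D)\ge y(C\setminus D)$. As $i\in C\setminus D$, some $j\in C\setminus D$ has $y_j<x_j$. Every $x$-tight set containing $i$ contains $j$, and every $y$-tight set containing $j$ contains $i$. By integrality, $x+e_i-e_j$ and $y-e_i+e_j$ lie in $B(p)$. This completes (a).

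**Sums.** By (a) and (b), the vertices of $B(p+q)$ are the points $x_\sigma+y_\sigma$. Hence $B(p+q)=B(p)+B(q)$. Given a lattice point $z\in B(p+q)$, take a vertex $x$ of the nonempty polytope $B(p)\cap(z-B(q))$. For (c), it suffices to show that $x$ is integral.

The sets $C_x(i)\setminus D_x(i)$ are the classes of elements not separated by any $x$-tight set. Every tight set is a union of classes. Each class is a difference of nested tight sets, so $x$ has an integer sum on it. The point $z-x\in B(q)$ gives a second partition of $E$, again with integer sums of $x$.

Form a bipartite multigraph on the classes of the two partitions, in which each $i$ with $x_i\notin\mathbb Z$ is an edge joining its two classes. No node has degree one, so if there is an edge, there is a cycle. Adding $\varepsilon$ and $-\varepsilon$ alternately along the cycle preserves all class sums. For small $\varepsilon$ of either sign, the result stays in the polytope, contradicting that $x$ is a vertex. ∎
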